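# Trinification symmetry at 10 TeV through radiative D-parity breaking in a renormalizable non-supersymmetric $E_6$ grand unified theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-supersymmetric $E_6$ GUT in which the trinification symmetry $SU(3)_C\otimes SU(3)_L\otimes SU(3)_R$ survives down to $M_I=10$ TeV. It needs no dimension-5 operator and no new charged particle below $M_I$. The first breaking is due to a single real $650$. We give a quartic potential whose absolute minima are exactly the trinification vacua, and prove that the one-loop potential can select among them a vacuum that breaks all three parities exchanging the $SU(3)$ factors. This vacuum splits three adjoint fermions and one vector-like $27$. With two-loop running and the full one-loop GUT threshold, the couplings unify at $M_U=2\times10^{17}$ GeV with $\alpha_G^{-1}\simeq33$. The proton lifetime is well above the present limit, and the two-loop Landau pole of the gauge coupling lies above the reduced Planck mass. A gravitational correction of natural size only shifts superheavy masses.

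## I. Introduction

The trinification group $G_{333}=SU(3)_C\otimes SU(3)_L\otimes SU(3)_R$ [1] is a maximal subgroup of $E_6$ [2]. Its gauge bosons conserve baryon number, so it may be broken within the reach of colliders. Such low scale models have been studied without gauge unification [3,4]. When $G_{333}$ descends from $E_6$ with conserved D-parity, its breaking scale is instead $10^{13}$ GeV or higher [5].

Dimension-5 corrections to the gauge kinetic term [6] can lower intermediate scales. Chakrabortty and Raychaudhuri [7] used them to obtain $E_6$ chains through $G_{333}$ with one intermediate scale as low as $10^4$ GeV. The work closest to ours is that of Dash and Mishra [8], who studied $E_6\to G_{333}\to$ Standard Model (SM) with a D-odd vacuum expectation value (VEV) of the $650$ and a correction parameter $\epsilon$. Without supersymmetry (SUSY) they reached $M_I=10^6$ GeV, using $|\epsilon|\ge0.35$ and exotic particles below $M_I$. With SUSY they reached $10^4$ GeV, using $|\epsilon|>0.8$, with a Landau pole just above $M_U$.

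The direction of the VEV was assumed in Ref. [8]. Babu, Bajc and Susič later minimized the tree-level potential of one real $650$ and found that its isolated trinification vacua preserve a parity, LR, CL or CR [9]. The subsequent constructions [10,11] retain such a parity. As we recall below, this excludes a low $M_I$.

Here we obtain $M_I=10^4$ GeV without SUSY, at $\epsilon=0$, and with the direction of the VEV derived from the potential. To our knowledge no renormalizable $E_6$ theory with so low a trinification scale has been given before.

Three known ideas enter. Loops lift accidentally degenerate vacua [12], and can open GUT breaking chains that are closed at tree level [13]. Early D-parity breaking permits an asymmetric light spectrum [14]. Split adjoint fermions can repair unification [8,15].

Section II collects the conditions that a low scale model must meet. Section III defines the model, determines its vacuum and derives the matching conditions. Section IV gives the numerical solution, and Section V discusses its scope.

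## II. Perturbative and Vacuum Criteria for a Low Scale $E_6$ Model

We write $A=\alpha^{-1}$ for an inverse gauge coupling and $\tau=(\ln\mu)/2\pi$. Above $M_U$,

$$\frac{dA_G}{d\tau}=-b-\frac{B}{A_G},\qquad B=\frac{b'}{4\pi},\tag{1}$$

with the coefficients of Table I. The Landau pole $\mu_0$ is at

$$\ln\frac{\mu_0}{M_U}=\frac{2\pi}{b}\left[A_G-\frac Bb\ln\Big(1+\frac{bA_G}{B}\Big)\right],\qquad A_G=A_G(M_U).\tag{2}$$

Ref. [8] compares the one-loop pole with the reduced Planck mass $M_P=2.4\times10^{18}$ GeV. We demand $\mu_0>M_P$ at two loops as well.

| | gauge | Weyl $27$ | Weyl $78$ | complex scalar $27$ | real scalar $650$ |
|---|---|---|---|---|---|
| $b$ | $-44$ | $2$ | $8$ | $1$ | $25$ |
| $b'$ | $-1632$ | $172$ | $768$ | $128$ | $6000$ |

*Table I. One- and two-loop contributions to the $E_6$ beta function.*

The real $650$ is a Hermitian $27\times27$ matrix $X$ with $\mathrm{Tr}X=\mathrm{Tr}(XT^a)=0$. We use $\mathrm{Tr}(T^aT^b)=3\delta^{ab}$ and the kinetic term $\mathrm{Tr}(D_\mu X)^2$. On $27=(1,\bar3,3)\oplus(\bar3,1,\bar3)\oplus(3,3,1)$, the $G_{333}$ singlets of $X$ form the plane

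$$X=\mathrm{diag}(x_C\mathbb 1_9,\;x_L\mathbb 1_9,\;x_R\mathbb 1_9),\qquad x_C+x_L+x_R=0.\tag{3}$$

Thus $x_i$ multiplies the block that is neutral under $SU(3)_i$. The three parities are elements of $E_6$ and generate the permutations of the $x_i$ [9]. On this plane every invariant is therefore a function of

$$S=x_C^2+x_L^2+x_R^2,\qquad z=x_Cx_Lx_R.\tag{4}$$

If only the SM is present below $M_I=10$ TeV, the measured couplings give (Section IV)

$$(A_C,A_L,A_R)(M_I)=(13.86,\;31.95,\;62.16).\tag{5}$$

These values have two consequences.

First, all three parities must be broken, because an unbroken one keeps two couplings equal down to $M_I$. So the $x_i$ must be distinct. At such a point $(S,z)$ are local coordinates. A polynomial potential of degree at most five has the form $f_1(S)+zf_2(S)$, which is linear in $z$ and has no isolated minimum there. Hence the required vacuum cannot be fixed at tree level with one real $650$, even if dimension-5 terms are included.

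Second, the gauge kinetic operator must be very large if it alone is to account for $A_R-A_L$. The boundary condition of Ref. [8] is

$$A_i(M_U)=(1+\eta x_i/M_G)A_G,\tag{6}$$

with $x=(0,v,-v)$ and $\epsilon=\eta v/M_G$. For a left-right symmetric light spectrum, one-loop running gives $2|\epsilon|A_G=30.2$. Since $b_C\ge-5$ and $M_U\le M_P$, we have $A_G\le13.86+5(5.27)=40.2$, so $|\epsilon|\ge0.37$. For $v=5\times10^{15}$ GeV and $M_G=10^{19}$ GeV this means $|\eta|>700$.

We therefore fix the vacuum by loops, and let an asymmetric spectrum produce the differences in Eq. (5).

## III. The Model Framework

### A. Fields and couplings

The breaking chain is

$$E_6\xrightarrow{\;M_U\;}G_{333}\ (\text{no parity})\xrightarrow{\;M_I\;}SU(3)_C\otimes SU(2)_L\otimes U(1)_Y.\tag{7}$$

The scalars are $X$ and three $27$'s, $H_{1,2,3}$. Besides the three families, the Weyl fermions are three adjoints $\lambda_{1,2,3}$ and a pair $\psi\oplus\psi^c$ in $27\oplus\overline{27}$. The theory is anomaly free, and Table I gives $b=18$, $b'=7916$.

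Let $d_{ijk}$ be the symmetric invariant tensor, with $d_{ikl}d^{jkl}=10\,\delta_i^j$. At the unification scale we take

$$V=\lambda_X(\mathrm{Tr}X^2-18v^2)^2+\kappa\,\mathcal Q(X)+m\,\mathrm{Tr}X^3+h^2\sum_n|(X-v)H_n|^2+V_H,\tag{8}$$

$$\mathcal Q(X)=4\,\mathrm{Tr}X^4-X^i{}_lX^j{}_m(X^2)^k{}_n\,d^{lmn}d_{ijk},\tag{9}$$

$$-\mathcal L_F=\frac y2\sum_n\lambda_n^a\Big[v\,\delta^{ab}-\tfrac13\mathrm{Tr}\big(X\{T^a,T^b\}\big)\Big]\lambda_n^b+y'\,\psi^c(X-v)\psi+\text{h.c.}\tag{10}$$

Here $\lambda_X,\kappa>0$, and $m$ is of one-loop size. The potential $V_H$ consists of a positive quartic in the $H_n$ and of mass and cubic terms of order $M_I$, which are negligible at $M_U$. The families have the usual Yukawa couplings to the $H_n$. All other couplings are taken to be negligible at $M_U$.

The repeated appearance of $v$ expresses tunings of the doublet-triplet kind, understood to hold up to terms of order $M_I$. On the plane (3) the masses are as follows.

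- The $SU(3)_i$ octet in $\lambda_n$ has mass $y(v+x_i)$, because $\mathrm{Tr}(XT^aT^b)=-\frac32x_i\delta^{ab}$ for its generators.
- The remaining 54 components of $\lambda_n$ have mass $yv$. For them the trace is linear and symmetric in the $x_i$, so it vanishes.
- Block $i$ of the pair has mass $y'|x_i-v|$, and block $i$ of $H_n$ has mass $h|x_i-v|$.

We shall show that the vacuum is

$$(x_C,x_L,x_R)=(v,0,-v).\tag{11}$$

Up to a relabelling of the factors, this is the direction assumed in Ref. [8]. Apart from the gauge bosons and the families, the fields that remain at $M_I$ are then

$$3\times(1,\bar3,3)_S,\qquad(1,\bar3,3)_F\oplus(1,3,\bar3)_F,\qquad3\times(1,1,8)_F.\tag{12}$$

For the second step of Eq. (7) we assume the standard breaking by the scalar bitriplets [1,4].

### B. Tree-level minima and masses

**Proposition 1.** *$\mathcal Q(X)\ge0$, with equality if and only if $X$ is gauge equivalent to a point of the plane (3).*

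*Proof.* Let $X_a$ denote $X$ acting on the $a$-th index of $d$, and write $\langle O\rangle=d^\dagger O\,d$. Define

$$W=(X_1+X_2+X_3)(X_1-X_2)\,d.\tag{13}$$

The $X_a$ commute and $d$ is symmetric. Averaging over the three pairs of indices gives

$$\|W\|^2=\tfrac23\big\langle(X_1+X_2+X_3)(X_1^3+X_2^3+X_3^3-3X_1X_2X_3)\big\rangle=2\langle X_1^4\rangle+4\langle X_1^3X_2\rangle-6\langle X_1X_2X_3^2\rangle.\tag{14}$$

The normalization of $d$ gives $\langle X_1^4\rangle=10\,\mathrm{Tr}X^4$. Also $\langle X_1^3X_2\rangle=\mathrm{Tr}[X^3D(X)]$, where $D(Y)^i{}_j=d^{ikl}d_{jml}Y^m{}_k$.

By Schur's lemma $D$ is a constant on the $650$, and we evaluate it on the plane (3). The cubic form is a sum of three determinants, one for each block, and a trace coupling all three blocks. For a fixed index $i$, the determinant supplies 4 of the total $\sum_{jk}|d_{ijk}|^2=10$, and the trace supplies 6. On the first block, therefore, $D(X)=4x_C+3(x_L+x_R)=x_C$. It follows that

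$$D(X)=X,\qquad\|W\|^2=6\,\mathcal Q(X).\tag{15}$$

On the plane (3), the factor $X_1-X_2$ annihilates the determinants and $X_1+X_2+X_3$ annihilates the trace. So $W=0$ there. The converse is proved in Appendix B. ∎

Up to gauge transformations, the absolute minima at tree level thus form the circle $S=2v^2$, $H_n=0$. The value of $z$ is not yet determined.

We need the scalar masses along this circle. Table 6 of Ref. [9] gives them at the point $x_L=x_R$, where $x_C^2=2S/3$ and $x_L^2=S/6$. In its notation our couplings are $\lambda_2=4\kappa$, $\lambda_5=-\kappa$ and $\lambda_{3,4}=m_{1,2}=0$. In units of $18\kappa S$ the squared masses are:

- $\frac12$ for $(8,1,1)$ and $\frac34$ for the other two octets;
- $\frac13$ for $(6,3,3)$ and $\frac16$ for the other two sextet multiplets;
- $\frac12$ for $(1,8,8)$ and $\frac14$ for the other two bi-octets;
- $\frac29$ for the physical $(3,\bar3,\bar3)$.

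Label each multiplet of the first three types by its distinguished factor $i$. It occurs once in the $650$, so its squared mass is a quadratic form in $x$, symmetric in the other two labels. This form must be $c_1S+c_2x_i^2$, and the two listed values fix $c_1$ and $c_2$.

The representation $(3,\bar3,\bar3)$ occurs twice, and one combination is a Goldstone mode. The physical squared mass is then the trace of the mass matrix, which is permutation symmetric and hence proportional to $S$. The results are in Table II. The 54 heavy gauge bosons have $M_X^2=6g^2S=12g^2v^2$ everywhere on the circle [9].

| multiplet | real components | mass$^2/\kappa$ |
|---|---|---|
| octet $i$ | 8 | $30v^2-9x_i^2$ |
| sextet $i$ | 108 | $4v^2+6x_i^2$ |
| bi-octet $i$ | 64 | $6v^2+9x_i^2$ |
| $(3,\bar3,\bar3)$ | 54 | $8v^2$ |

*Table II. Non-singlet scalars of the $650$. All squared masses are positive, since $x_i^2\le4v^2/3$.*

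### C. Radiative breaking of the parities

At leading order in the loop expansion, the vacuum is found by minimizing the one-loop potential over the tree-level minima [12].

**Proposition 2.** *Let $3h^4\le2y'^4$. There is a value of $m$, of one-loop size, for which the one-loop potential on the circle obeys*

$$V_{\rm eff}(z)-V_{\rm eff}(0)\ \ge\ \frac{4212\,\kappa^2}{64\pi^2}\,\frac{z^2}{v^2}.\tag{16}$$

*To this order, Eq. (11) is therefore the absolute minimum, and it is unique up to gauge transformations.*

*Proof.* Set $v=1$. The $x_i$ are the roots of $x^3-x=z$, so a symmetric polynomial in them of degree at most five is affine in $z$. This applies to $m\,\mathrm{Tr}X^3=27mz$, to the counterterms, and to the non-logarithmic parts of the one-loop potential. The gauge bosons, the radial mode and all $(3,\bar3,\bar3)$ fields have masses independent of $z$. In Landau gauge we are left with

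$$64\pi^2V_{\rm eff}=\text{affine}+\sum_i\Big[f(x_i^2)-48y^4F(1+x_i)-(36y'^4-54h^4)F(1-x_i)\Big].\tag{17}$$

Here $F(w)=w^4\ln w^2$ and, with $G(q)=q^2\ln q$,

$$f(t)=\kappa^2\big[108\,G(4+6t)+64\,G(6+9t)+8\,G(30-9t)\big].\tag{18}$$

*Loops of the 650.* The numbers $t_i=x_i^2$ are the roots of $t(t-1)^2=z^2$. Differentiating the roots gives a second divided difference of $f'$,

$$\frac{d}{d(z^2)}\sum_if(t_i)=\sum_i\frac{f'(t_i)}{\prod_{j\ne i}(t_i-t_j)}=\tfrac12f'''(t_*),\tag{19}$$

for some $t_*\in[0,\frac43]$. On this interval

$$\frac{f'''(t)}{2\kappa^2}=\frac{108\cdot6^3}{4+6t}+\frac{64\cdot9^3}{6+9t}-\frac{8\cdot9^3}{30-9t}\ \ge\ 1944+2592-324=4212.\tag{20}$$

So $\sum_if(t_i)$ exceeds its value at $z=0$ by at least $4212\kappa^2z^2$.

*Remaining loops.* Let $K$ be the cubic polynomial that agrees with $\varphi(w)=w^2\ln w^2$ in value and slope at $w=1$ and $w=2$:

$$K(w)=(w-1)\Big\{2+(w-1)\big[8\ln2-2+(6-8\ln2)(w-2)\big]\Big\}.\tag{21}$$

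For $w>0$ the interpolation error is $\varphi-K=\varphi''''(w_*)(w-1)^2(w-2)^2/24$ for some $w_*>0$. It is not positive, because $\varphi''''=-4/w^2$. For $-0.16<w\le0$ the square bracket in Eq. (21) exceeds $2.5$, so $K>0\ge\varphi$.

The arguments $w_i=1\pm x_i$ are at least $1-2/\sqrt3>-0.16$. For either sign, therefore,

$$-\sum_iF(w_i)\ \ge\ -\sum_iw_i^2K(w_i).\tag{22}$$

Equality holds at $z=0$, where the $w_i$ are $0,1,2$. The right side has degree five and is affine in $z$. Since $36y'^4\ge54h^4$, the last two terms of Eq. (17) equal an affine function plus a non-negative function that vanishes at $z=0$.

Choosing $m$ to cancel the total slope of the affine terms gives Eq. (16). The points with $z=0$ are the permutations of Eq. (11), and these are gauge equivalent. ∎

The canonical angular field $\phi$ satisfies $(dz/d\phi)^2=v^4/27$ at $z=0$, so Eq. (16) gives it a mass of at least $0.70\,\kappa v$. The minimum is thus non-degenerate. A small relative change of $m$, or a small higher-order correction, moves it slightly and leaves the $x_i$ distinct.

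### D. Running and matching

Between thresholds the couplings obey $dA_i/d\tau=-b_i-\sum_jb_{ij}/(4\pi A_j)$. Over an interval $\Delta\tau$ the solution to two-loop order is

$$A_i=A_i^0-b_i\Delta\tau-\frac1{4\pi}\sum_jb_{ij}I_j,\qquad I_j=\frac1{b_j}\ln\frac{A_j^0}{A_j^0-b_j\Delta\tau}.\tag{23}$$

For the spectrum (12), in the order $(C,L,R)$, Appendix A gives

$$b_i=\Big(-5,-\frac32,\frac92\Big),\qquad b_{ij}=\begin{pmatrix}12&12&12\\12&83&44\\12&44&227\end{pmatrix}.\tag{24}$$

We use one-loop $\overline{\rm MS}$ matching [16]. With the new states of the $G_{333}$ theory placed at $M_I$,

$$A_3=A_C,\qquad A_2=A_L-\frac1{12\pi},\qquad A_1=\frac15A_L+\frac45A_R-\frac1{4\pi}.\tag{25}$$

At $M_U$,

$$A_i=A_G-\frac3{4\pi}+\frac1{2\pi}\Big[\Theta_i-\frac{63}2\ln\frac{M_U}{M_X}\Big],\qquad\Theta_i=\sum_k\Delta b_i^{(k)}\ln\frac{M_U}{m_k}.\tag{26}$$

The sum runs over the heavy scalars and fermions of Table VI. The gauge bosons drop out of the differences of Eq. (26). The whole $650$ contributes only

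$$\tfrac94\ln\tfrac{10}4-2\ln\tfrac{15}6+\tfrac14\ln\tfrac{21}{30}=\tfrac14\ln\tfrac74$$

to each of $\Theta_L-\Theta_C$ and $\Theta_L-\Theta_R$. Adding the other fields, unification is equivalent to the two conditions

$$2\ln\frac{M_U}{y'v}+\frac32\ln\frac{M_U}{hv}=6\ln2+\frac14\ln\frac74-2\pi(A_L-A_C),\tag{27}$$

$$6\ln\frac{M_U}{yv}=\frac72\ln2-\frac14\ln\frac74-2\pi(A_R-A_L).\tag{28}$$

They are independent of $\kappa$, $\lambda_X$ and $M_X$.

## IV. Numerical Estimation of the Unification Mass, GUT Coupling and Proton Lifetime

### A. The solution with $\epsilon=0$

We start from $g_3=1.1666$, $g_2=0.64779$ and $g_Y=0.35830$ at $M_t=173.34$ GeV [17]. Table III lists each step in the evaluation of Eqs. (23) and (25) for $M_I=10^4$ GeV and $M_U=2\times10^{17}$ GeV. The last digits are kept only so that the arithmetic can be checked.

| | $3$ or $C$ | $2$ or $L$ | $1$ or $R$ |
|---|---|---|---|
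| $A_i(M_t)$ | 9.233 | 29.946 | 58.731 |
| one-loop shift, $\Delta\tau=0.6454$ | +4.518 | +2.044 | −2.646 |
| $I_i$ | 0.0569 | 0.0208 | 0.0112 |
| two-loop shift | +0.109 | −0.065 | −0.048 |
| $A_i(M_I)$, SM | 13.860 | 31.925 | 56.037 |
| $A_i(M_I)$, $G_{333}$ | 13.860 | 31.952 | 62.158 |
| one-loop shift, $\Delta\tau=4.8744$ | +24.372 | +7.312 | −21.935 |
| $I_i$ | 0.2029 | 0.1374 | 0.0967 |
| two-loop shift | −0.417 | −1.440 | −2.422 |
| $A_i(M_U)$ | **37.815** | **37.824** | **37.801** |

*Table III. Evolution of the inverse gauge couplings.*

The three couplings meet to better than one part in a thousand. We take $h=0.9\,y'$, which satisfies the hypothesis of Proposition 2. The right sides of Eqs. (27) and (28) are $4.24$ and $2.43$, and the solution is

$$yv=1.33\times10^{17}\ \text{GeV},\qquad y'v=6.2\times10^{16}\ \text{GeV}.\tag{29}$$

No hierarchy among these couplings is needed. A representative point is

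$$y=1,\quad y'=0.47,\quad h=0.42,\quad\kappa=0.1,\quad v=1.33\times10^{17}\ \text{GeV}.\tag{30}$$

Here Table VI gives $\Theta_C=22.7$. Solving Eq. (26) together with $M_X^2=48\pi v^2/A_G$ yields

$$\alpha_G^{-1}(M_U)=32.6,\qquad M_X=2.9\times10^{17}\ \text{GeV}.\tag{31}$$

**Landau pole.** With $b=18$ the one-loop pole is at $2\times10^{22}$ GeV. The two-loop term, $B=630$, is large, mainly because of the $650$. Including it, Eq. (2) gives $\ln(\mu_0/M_U)=3.34$, or $\mu_0=5.6\times10^{18}$ GeV, with $\alpha_G^{-1}(M_P)\simeq15$. The criterion of Section II is met at both orders.

**Proton decay.** The $G_{333}$ theory has no light coloured boson other than the gluons. By colour triality, an operator that violates baryon number then contains at least three quark fields, and so has dimension at least six. The dimensional estimate used in Ref. [8] gives

$$\tau_p\sim\frac{M_X^4}{\alpha_G^2m_p^5}\simeq2\times10^{41}\ \text{yr}.\tag{32}$$

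For the coloured scalars in $H_n$, with Yukawa coupling $Y$ to the families, we replace $g^2/M_X^2$ by $Y^2/(hv)^2$. This gives about $4\times10^{37}$ yr even for $Y=1$. Both estimates are far above the limit of $2.4\times10^{34}$ yr on $p\to e^+\pi^0$ [18].

**Collider scale.** Eq. (5) gives $g_L=0.63$ and $g_R=0.45$. The new gauge bosons have masses of order $g_{L,R}V/\sqrt2$, where $V$ is the bitriplet VEV. Thus $M_I=10$ TeV corresponds to $V\approx25$ TeV, close to the LHC bound $V\gtrsim16$ TeV obtained in Ref. [4].

### B. Gravitational and other corrections

Suppose omitted effects shift $A_L-A_C$ and $A_R-A_L$ in Eqs. (27) and (28) by $\delta_1$ and $\delta_2$. Examples are Yukawa terms in the running, higher loops, mass splittings near $M_I$, and the dimension-5 operator. At fixed $M_I$ and $h/y'$, unification is restored by

$$y'v\to y'v\,e^{4\pi\delta_1/7},\qquad yv\to yv\,e^{\pi\delta_2/3}.\tag{33}$$

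For $|\delta_{1,2}|\le0.5$ these masses change by factors of at most $2.5$ and $1.7$. Proposition 2 still applies, since it does not restrict $y'/y$.

For the operator in Eq. (6), with $M_G=10^{19}$ GeV, we have $\epsilon=0.013\,\eta$ and $|\delta_{1,2}|=|\epsilon|A_G\simeq0.43\,|\eta|$. The solution therefore survives for all $|\eta|\le1$.

The value 10 TeV is not special either. The one-loop coefficients in Eqs. (27) and (28) give $y'v\propto M_I^{-2/21}$ and $yv\propto M_I^{-37/72}$. Lowering $M_I$ to 5 TeV raises $yv$ by about 40%. In practice, then, the lower limit on $M_I$ comes from collider searches.

| model | $M_I$ (GeV) | $\epsilon$ | new charged states below $M_I$ | Landau pole | $650$ direction |
|---|---|---|---|---|---|
| Ref. [8], non-SUSY I | $10^6$ | $-0.35$ | colour octet | above $M_P$ at one loop | assumed |
| Ref. [8], SUSY I | $10^4$ | $-0.84$ | superpartners | just above $M_U$ | assumed |
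| this work, non-SUSY | $10^4$ | $0$ | none | above $M_P$ at two loops | derived |

*Table IV. Comparison with the lowest intermediate scales of Ref. [8].*

## V. Conclusion

Trinification at 10 TeV is compatible with gauge unification in a renormalizable $E_6$ theory without supersymmetry. The parity that a single $650$ leaves unbroken at tree level can be removed at one loop, and the resulting vacuum is the absolute minimum to that order. Compared with Ref. [8], the non-SUSY intermediate scale is lower by two orders of magnitude and the large gravitational correction is no longer needed. Near $M_I$ the model contains the twelve new gauge bosons, three $SU(3)_R$ octet fermions and a vector-like lepton bitriplet. Proton decay is too slow for planned experiments at the point (30).

The result concerns the GUT vacuum and the gauge couplings, and it has the following limits.

- The light multiplets require tuned masses, as in Refs. [8,10], and the cubic couplings must be small.
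- The vacuum is established at the first non-vanishing order of perturbation theory.
- The second breaking step is assumed, and fermion masses and mixings have not been fitted.
- The quartic and Yukawa couplings have not been evolved, so the statement about the Landau pole refers to the gauge coupling alone.

## Appendix A: Fields and Beta Coefficients

Let $T_i$ be the total Dynkin index of a multiplet, $C_i$ its Casimir, and $C_i^G$ the adjoint Casimir. Neglecting Yukawa terms [19],

$$b_i=-\tfrac{11}3C_i^G+\tfrac23\sum_FT_i+\tfrac13\sum_ST_i,$$

$$b_{ij}=-\tfrac{34}3(C_i^G)^2\delta_{ij}+\sum_FT_i\big(\tfrac{10}3C_i^G\delta_{ij}+2C_j\big)+\sum_ST_i\big(\tfrac23C_i^G\delta_{ij}+4C_j\big).$$

The sums run over Weyl fermions and complex scalars, and a real scalar counts one half. Table I follows from $(T,C)=(3,\frac{26}3)$, $(12,12)$ and $(150,18)$ for the $27$, $78$ and $650$. For the SM, in the order $(3,2,1)$,

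$$b_i=\Big(-7,-\frac{19}6,\frac{41}{10}\Big),\qquad b_{ij}=\begin{pmatrix}-26&9/2&11/10\\12&35/6&9/10\\44/5&27/10&199/50\end{pmatrix}.$$

| fields | $b_i$ | non-zero $b_{ij}$ |
|---|---|---|
| gauge bosons and three families | $(-5,-5,-5)$ | all entries $12$ |
| $3\times(1,\bar3,3)_S$ | $(0,\frac32,\frac32)$ | $b_{LL}=b_{RR}=33$, $b_{LR}=b_{RL}=24$ |
| $(1,\bar3,3)_F\oplus(1,3,\bar3)_F$ | $(0,2,2)$ | $b_{LL}=b_{RR}=38$, $b_{LR}=b_{RL}=8$ |
| $3\times(1,1,8)_F$ | $(0,0,6)$ | $b_{RR}=144$ |

*Table V. Fields between $M_I$ and $M_U$.*

| origin | multiplet | mass | $\Delta b_i$ (all copies) |
|---|---|---|---|
| $\lambda_n$ | $(8,1,1)$ | $2yv$ | $(6,0,0)$ |
| $\lambda_n$ | $(1,8,1)$ | $yv$ | $(0,6,0)$ |
| $\lambda_n$ | $(3,\bar3,\bar3)$ + conj. | $yv$ | $(18,18,18)$ |
| $\psi,\psi^c$ | $(\bar3,1,\bar3)$ + conj. | $y'v$ | $(2,0,2)$ |
| $\psi,\psi^c$ | $(3,3,1)$ + conj. | $2y'v$ | $(2,2,0)$ |
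| $H_n$ | $(\bar3,1,\bar3)$ | $hv$ | $(\frac32,0,\frac32)$ |
| $H_n$ | $(3,3,1)$ | $2hv$ | $(\frac32,\frac32,0)$ |
| $X$ | octet $j=C,L,R$ | $m^2=\kappa v^2(21,30,21)$ | $\frac12\delta_{ij}$ |
| $X$ | sextet $j=C,L,R$ | $m^2=\kappa v^2(10,4,10)$ | $3+\frac92\delta_{ij}$ |
| $X$ | bi-octet $j=C,L,R$ | $m^2=\kappa v^2(15,6,15)$ | $4-4\delta_{ij}$ |
| $X$ | $(3,\bar3,\bar3)$ | $m^2=8\kappa v^2$ | $(\frac32,\frac32,\frac32)$ |

*Table VI. Heavy fields in the vacuum (11). As a check, the one-loop entries of Tables V and VI, together with $-\frac{63}2$ from the massive vectors, sum to $b=18$ for each factor.*

## Appendix B: The Zeros of the Quartic Invariant

We identify the $27$ with the complexification of the Jordan algebra $J=H_3(\mathbb O)$, with $d(u,u,u)=6\det u$. We use three standard facts [20].

1. Compact $E_6$ brings any vector to a phase times a non-negative diagonal matrix.
2. A subalgebra of $J$ containing the unit is isomorphic to $\mathbb R$, $\mathbb R^2$, $\mathbb R^3$, the sum of $\mathbb R$ and a spin factor, or $H_3(\mathbb F)$ with $\mathbb F=\mathbb R,\mathbb C,\mathbb H,\mathbb O$.
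3. All subalgebras $H_3(\mathbb C)$ are conjugate under $F_4$. The complexification of the standard one is the block $(1,\bar3,3)$.

Let $X\ne0$ satisfy $W=0$, and take an orthonormal eigenbasis with eigenvalues $\xi_i$. By Eq. (13) and the symmetry of $d$,

$$d_{ijk}\ne0\quad\Longrightarrow\quad\xi_i+\xi_j+\xi_k=0\quad\text{or}\quad\xi_i=\xi_j=\xi_k.\tag{B1}$$

Let $\xi$ be an eigenvalue of largest modulus and $E$ its eigenspace. Since $-2\xi$ is not an eigenvalue, $d(E,E,E^\perp)=0$.

For a unit vector $e\in E$, put $\nu(e)=\sum_{j,k\in E}|d(e,j,k)|^2$. The remaining weight $10-\nu$ belongs to pairs with $\xi_j+\xi_k=-\xi$. The identity $D(X)=X$ then gives $\xi=\nu\xi-(10-\nu)\xi/2$, so

$$\nu(e)=4\quad\text{for every unit vector }e\in E.\tag{B2}$$

**$E$ is a complexified subalgebra.** By Eq. (B2), $\det$ does not vanish identically on $E$. Choose $e$ to maximize $|\det|$ on the unit sphere of $E$. Stationarity and $d(E,E,E^\perp)=0$ imply $d(e,e,u)=0$ for all $u\perp e$. In the diagonal form of fact 1, this forces the three entries of $e$ to be equal. We may therefore assume $\mathbb 1\in E$.

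In terms of the Freudenthal product, $d(E,E,E^\perp)=0$ reads $E\times E\subset\bar E$. Since $\mathbb 1\times u=(\mathrm{tr}\,u)\mathbb 1-u$, it follows that $E=\bar E$. Hence $E$ is the complexification of a real subspace that contains $\mathbb 1$ and is closed under $\times$. Such a subspace is a Jordan subalgebra.

**$E$ is a trinification block.** We go through the list in fact 2.

- For $\mathbb R$, the normalized unit has $\nu=4/3$.
- For $\mathbb R^2$, the rank-one idempotent has $\nu=1$.
- For $\mathbb R^3$, a rank-one idempotent has $\nu=2$. The same holds for a rank-one idempotent in a spin factor summand.
- For $H_3(\mathbb F)$, a rank-one idempotent has $\nu=2+\dim\mathbb F$.

Eq. (B2) leaves only $H_3(\mathbb C)$. By fact 3 we may take $E=(1,\bar3,3)$.

**$X$ lies in the singlet plane.** Put $Y=X-\mathrm{diag}(\xi,-\xi/2,-\xi/2)$, in the block notation of Eq. (3). It belongs to the $650$ and vanishes on $E$. By Eq. (B1), on $E^\perp$ it obeys

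$$Y^TB_e+B_eY=0\quad\text{for all }e\in E,\qquad B_e=d(e,\cdot,\cdot).\tag{B3}$$

The form $B_e$ pairs the two quark blocks through $\mathrm{Tr}(Q\,e\,Q^c)$, and $B_{\mathbb 1}$ is invertible. Thus $Y$ commutes with every $B_{\mathbb 1}^{-1}B_e$. These operators act as $e$ and $e^T$ on the non-colour indices of the two blocks, and they generate the full algebra $M_3(\mathbb C)\oplus M_3(\mathbb C)$.

It follows that $Y$ preserves each block and acts only on colour. By Eq. (B3) it acts as a matrix $a$ on $Q$ and as $-a^T$ on $Q^c$. The traceless part of $a$ is an $SU(3)_C$ generator, and it vanishes because $\mathrm{Tr}(YT^a)=0$. So $Y=\mathrm{diag}(0,t,-t)$, and $X$ has the form (3). ∎

## References

[1] K. S. Babu, X.-G. He and S. Pakvasa, Phys. Rev. D 33 (1986) 763; J. Sayre, S. Wiesenfeldt and S. Willenbrock, Phys. Rev. D 73 (2006) 035013.

[2] F. Gürsey, P. Ramond and P. Sikivie, Phys. Lett. B 60 (1976) 177.

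[3] G. M. Pelaggi, A. Strumia and S. Vignali, JHEP 08 (2015) 130; K. S. Babu, B. Bajc, M. Nemevšek and Z. Tavartkiladze, AIP Conf. Proc. 1900 (2017) 020002.

[4] D. Raut, Q. Shafi and A. Thapa, arXiv:2201.11609.

[5] C. Dash, S. Mishra and S. Patra, Phys. Rev. D 101 (2020) 055039; C. Dash, S. Mishra, S. Patra and P. Sahu, Nucl. Phys. B 962 (2021) 115239.

[6] C. T. Hill, Phys. Lett. B 135 (1984) 47; Q. Shafi and C. Wetterich, Phys. Rev. Lett. 52 (1984) 875.

[7] J. Chakrabortty and A. Raychaudhuri, arXiv:0909.3905.

[8] C. Dash and S. Mishra, arXiv:2108.05564.

[9] K. S. Babu, B. Bajc and V. Susič, JHEP 07 (2023) 011, arXiv:2305.16398.

[10] K. S. Babu, B. Bajc and V. Susič, JHEP 06 (2024) 018, arXiv:2403.20278.

[11] M. Carducci, D. Meloni, G. Ricciardi and V. Susič, arXiv:2612.21878.

[12] S. Coleman and E. Weinberg, Phys. Rev. D 7 (1973) 1888; S. Weinberg, Phys. Rev. D 7 (1973) 2887.

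[13] S. Bertolini, L. Di Luzio and M. Malinský, Phys. Rev. D 81 (2010) 035015.

[14] D. Chang, R. N. Mohapatra and M. K. Parida, Phys. Rev. Lett. 52 (1984) 1072.

[15] B. Bajc and G. Senjanović, JHEP 08 (2007) 014.

[16] S. Weinberg, Phys. Lett. B 91 (1980) 51; L. J. Hall, Nucl. Phys. B 178 (1981) 75.

[17] D. Buttazzo et al., JHEP 12 (2013) 089, arXiv:1307.3536.

[18] A. Takenaka et al. (Super-Kamiokande), Phys. Rev. D 102 (2020) 112011.

[19] D. R. T. Jones, Phys. Rev. D 25 (1982) 581.

[20] P. Jordan, J. von Neumann and E. Wigner, Ann. Math. 35 (1934) 29; N. Jacobson, *Structure and Representations of Jordan Algebras* (AMS, 1968), Ch. IX; I. Yokota, *Exceptional Lie Groups*, arXiv:0902.0431.
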